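# Quantized laser-induced currents along molecular wire junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations with electron-absorbing leads have shown that $\omega+2\omega$ fields can rectify electron motion in unbiased polyacetylene junctions through Stark shifts, with efficiencies of about 90%. We show analytically that a Stark mechanism can reach unit efficiency and a quantized current when the leads are true Fermi seas. The wire carries two weakly bound end groups, whose levels cross whenever the field vanishes. If the field has only simple zeros, refilling from the leads cancels the rectification. If it has one simple and one triple zero, two electrons cross the junction per optical cycle, up to an error that vanishes as a power of the frequency. The proof starts from the junction Hamiltonian and includes holes, finite temperature and quantum vibrations. For a slowly moving lattice the bound is uniform in the number of cycles.

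## I. INTRODUCTION

A field with components $\omega$ and $2\omega$ can drive a dc current through a symmetric junction at zero bias [1]. In a molecular wire this effect has to survive strong vibronic coupling. Franco, Shapiro and Brumer (FSB) studied the problem for *trans*-polyacetylene [2]. They found that resonant excitation fails, whereas Stark shifts that close the gap for only one field direction give efficiencies of about 90%.

That result is numerical and treats the nuclei in mean field. Its leads absorb electrons but never return any, so it applies only at short times. Later work followed Stark-driven currents in gold–silica–gold junctions with Green's functions [3], and explained Stark-driven transfer across interfaces by Landau–Zener crossings [4]. Recent calculations also obtain rectification in driven chains with a built-in tilt [5]. To our knowledge, none of these establishes a quantized current or an efficiency that tends to one.

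Quantized currents are familiar from other devices. Adiabatic pumps need two driving parameters [6]. Single-parameter pumps modulate a tunnel barrier in an asymmetric structure [7]. Landau–Zener transitions have been studied in two-parameter double-dot pumps [8], and alternating adiabatic and diabatic ramps have been proposed for controlling quantum ratchets [9]. We borrow this last idea.

Here we prove that one uniform $\omega+2\omega$ field suffices to pump a quantized current through a vibrating wire with fixed, symmetric contacts. The field is swept so slowly through one of its zeros that two electrons follow it from one end of the wire to the other. It returns through the other zero so quickly that they cannot follow it back. The waveform required is the one with amplitude ratio 2:1 and relative phase $\pi/2$, for which FSB found no current. Their mechanism uses an asymmetry in field strength, and ours uses an asymmetry in sweep rate.

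Section II A defines the junction. Section II B derives rate equations with controlled remainders, and Sec. II C relates them to the currents. Section III A treats fields with simple zeros. The main theorem is in Sec. III B, and Sec. IV summarizes.

## II. MODEL AND METHODS

### A. Model

We set $\hbar=1$. The wire is a Su–Schrieffer–Heeger (SSH) chain [10] with an even number $N\ge4$ of sites and displacements $u$. The junction Hamiltonian is

$$H=H_S(t)+H_{\rm leads}+H_T,\qquad H_S=\sum_{n,n',s}h_{nn'}c^\dagger_{ns}c_{n's}+H_{\rm ph},\tag{1}$$

$$h_{n,n+1}=h_{n+1,n}=-t_n(u),\qquad h_{nn}=\varepsilon(t)\,x_n(u)/L .$$

The term $H_{\rm ph}$ contains the nuclear kinetic energy, the springs and the ionic dipole. The ends are clamped at $x=\mp L/2$, and $\varepsilon=|e|LE(t)$ is the potential energy drop along the wire. As in Ref. [2], the field does not act on the leads.

We make one change to the molecule of Ref. [2]: sites $1$ and $N$ are weakly bound end groups. Their bonds are $t_1=\kappa\tau_L(u)$ and $t_{N-1}=\kappa\tau_R(u)$, with $\tau_{L,R}$ bounded and $\kappa$ small. The remaining sites form the *bridge*. The tunnel coupling between the ends is of order

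$$\delta=\kappa^2 .$$

The four end spin-orbitals are labeled $r=(\beta,s)$ with $\beta=L,R$. They have annihilators $d_r$, occupations $n_r$, and energies $\varepsilon_r=-\varepsilon/2$ on the left and $+\varepsilon/2$ on the right. We write $n_\beta=\sum_s n_{\beta s}$.

The leads are semi-infinite chains with hopping $t_{\rm lead}\ge\max|\varepsilon|/2$. They couple through

$$H_T=\sum_r(d_r^\dagger\xi_r+\xi_r^\dagger d_r),\qquad \xi_{Ls}=-t_{\rm coup}c_{0,s},\quad \xi_{Rs}=-t_{\rm coup}c_{N+1,s}.$$

At $t=0$ the leads are uncorrelated with the molecule and have the Fermi distribution $f(E)=(1+e^{E/\theta})^{-1}$. We define

$$\Gamma=2t_{\rm coup}^2/t_{\rm lead},\qquad T=2\pi/\omega,\qquad g=\Gamma T,\qquad \Lambda=\ln(1/\theta).$$

The drop $\varepsilon$ is a fixed $\omega+2\omega$ waveform whose zeros are simple or triple, with a simple zero at $t=0$. Its amplitude $V$ is the unit of energy. We consider two regimes for the lattice.

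**Regime I (slow lattice, arbitrary state).** The nuclei are either quantum particles or Ehrenfest trajectories. We assume:

- The functions $t_n$, $\tau_\beta$ and $x_n$ are bounded, with bounded derivatives, and $|x_n|\le L/2$.
- The $\tau_\beta$ and the bridge hoppings are bounded away from zero.
- The bridge hopping matrix has no eigenvalue in $(-\Delta,\Delta)$, where $\Delta>\max|\varepsilon|$.

For the linear SSH law, this means saturating it at large displacements or using trajectories that stay in such a range. The molecular state is arbitrary, and the coordinates $u$ may couple to any environment. Let $\mu\omega$ bound the root-mean-square nuclear velocities during the times considered. In this regime we set $P=1$.

**Regime II (quantum lattice of fixed mass).** The bridge Hamiltonian $H_B(\varepsilon)$ may contain the linear SSH coupling and any real, spin-independent electron–electron interaction within the bridge. We assume that the bridge is an insulator. Precisely, at all fields reached, $H_B$ has a nondegenerate ground state in its Fock space, with projector $P(t)$, energy $E_B$ and a gap of at least $G$.

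We also assume that the bridge transmits at the Fermi energy. At $\varepsilon=0$, the ground-state expectation

$$\mathcal G=\big\langle B_L\mathcal R B_R^\dagger-B_R^\dagger\mathcal R B_L\big\rangle,\qquad \mathcal R=\frac{1-P}{H_B-E_B},\tag{2}$$

must be nonzero, where $B_L=\tau_Lc_{2,s}$ and $B_R=\tau_Rc_{N-1,s}$. Both assumptions hold for the SSH bridge without vibronic coupling at zero field, and hence by continuity for sufficiently weak coupling and field. The theorem itself does not require weak coupling.

The bridge starts in its ground state. The gap $G$ is typically a vibrational quantum, and the Stark shifts may exceed it. In this regime we set $\mu=0$.

Throughout, $\omega$ is sufficiently small and

$$\omega^{3/4}\le\delta\le\omega^{1/2},\qquad t_{\rm coup}\le\kappa\le\theta\le\tfrac13,\qquad g\ge1.\tag{3}$$

The positive constants $C$ and $c$, and those in $O(\cdot)$, depend only on the waveform, on $t_{\rm lead}$, and on the data above for the bridge and the functions $\tau_\beta$. They do not depend on $\omega,\kappa,\Gamma,\theta,\mu$ or on time. All errors will be expressed through

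$$\mathcal E=e^{-cg}+\frac{\delta}{\sqrt\omega}+\frac{\omega}{\delta^{4/3}}+g\Big(\theta^{1/3}+\frac\kappa\theta\Big)+\mu\,\delta^{1/3}.\tag{4}$$

### B. Equations of motion

#### 1. Elimination of the leads

We purify the initial state to a vector $\Psi$ and work in the Heisenberg picture. In the Araki–Wyss representation [11], a lead mode of energy $E$ is $\sqrt{1-f}\,a_E+\sqrt f\,b_E^\dagger$. Both $a_E$ and $b_E$ annihilate $\Psi$, and they have energies $E$ and $-E$.

Suppressing the index $r$, write $\xi=\xi_++\xi_-^\dagger$ accordingly. The equations of motion of $a_E$ and $b_E$ are linear, with sources proportional to $d$ and $d^\dagger$. Integrating them gives the exact relations

$$\xi_+(t)\Psi=-i\!\int_0^t\! K_+(\tau)\,d(t-\tau)\Psi\,d\tau,\qquad \xi_-(t)\Psi=i\!\int_0^t\! K_-(\tau)^*\,d^\dagger(t-\tau)\Psi\,d\tau.\tag{5}$$

The kernels are

$$K_\pm(\tau)=\int\frac{dE}{2\pi}\,\Gamma(E)f(\mp E)e^{-iE\tau},\qquad \Gamma(E)=\Gamma\sqrt{1-E^2/4t_{\rm lead}^2}.$$

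Let $A$ be a bounded Hermitian molecular operator, even in the fermions, and let $A_r=[d_r,A]$. The leads contribute to $d\langle A\rangle/dt$ the amount

$$R_t(A)\equiv i\langle[H_T,A]\rangle=-2\,{\rm Im}\sum_r\Big[\langle\xi_{r+}\Psi,A_r\Psi\rangle-\langle A_r^\dagger\Psi,\xi_{r-}\Psi\rangle\Big].\tag{6}$$

#### 2. The memory kernel

Split $\Gamma(E)$ smoothly into a part supported near the band center and a part that vanishes there.

For the second part, $f$ has derivatives bounded uniformly in $\theta$, and the square-root band edges give a decay $\tau^{-3/2}$. For the first part, the $j$th derivative of the integrand's amplitude has $L^1$ norm $O(\Gamma\theta^{1-j})$ for $j\ge1$. We integrate by parts zero, one or three times and obtain

$$|K_\pm(\tau)|\le C\Gamma\big[(1+\tau)^{-3/2}+\min(1,\tau^{-1},\theta^{-2}\tau^{-3})\big].$$

Since $2\sqrt\kappa\le\kappa/\theta+\theta$, it follows that

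$$\int_0^\infty|K_\pm|\,d\tau\le C\Gamma\Lambda,\qquad \int_0^\infty|K_\pm|\min(1,\kappa\tau)\,d\tau\le C\Gamma\zeta,\qquad \zeta=\frac\kappa\theta+\theta.\tag{7}$$

#### 3. Markovian limit

Let $\Gamma_t=\Gamma(\varepsilon(t)/2)$, which lies between $\sqrt3\,\Gamma/2$ and $\Gamma$. The following estimates are of the kind known for Gaussian baths [12]. We derive the form we need.

**Lemma 1.** (i) At all times, $|R_t(A)|\le C\Gamma\Lambda\|A\|$.

(ii) Let $A$ be a function of the $n_r$ and $P$, and let $\nabla_rA=A|_{n_r=1}-A|_{n_r=0}$. For $t\ge1/\kappa$,

$$R_t(A)=-\Gamma_t\sum_r\big\langle\nabla_rA\,[n_r-f(\varepsilon_r)]\big\rangle+O(\Gamma\zeta\|A\|).\tag{8}$$

*Proof.* Part (i) follows from Eqs. (5)–(7) and $\|d_r\|=1$.

For (ii), the equation of motion of $d_r$ gives $\|\dot d_r+i\varepsilon_rd_r\|\le C\kappa+t_{\rm coup}\le C\kappa$. Also $|\dot\varepsilon|\le C\omega\le C\kappa^2$. Hence

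$$\|d_r(t-\tau)-e^{i\varepsilon_r(t)\tau}d_r(t)\|\le C\min(1,\kappa\tau).$$

Insert this in Eq. (5) and extend the integrals to infinity. For $t\ge1/\kappa$, Eq. (7) bounds both errors by $C\Gamma\zeta$. To this accuracy,

$$\xi_+\Psi=-iz_+d\,\Psi,\qquad \xi_-\Psi=iz_-^*d^\dagger\Psi,\qquad z_\pm=\int_0^\infty K_\pm e^{i\varepsilon_r\tau}d\tau,$$

with $2\,{\rm Re}\,z_\pm=\Gamma_tf(\mp\varepsilon_r)$. Now $A_r=(\nabla_rA)d_r$, so both $d_r^\dagger A_r=(\nabla_rA)n_r$ and $A_rd_r^\dagger=(\nabla_rA)(1-n_r)$ are Hermitian. Only ${\rm Re}\,z_\pm$ then enters Eq. (6), which gives Eq. (8). ∎

#### 4. Dressed end orbitals

We next eliminate the bridge. In regime I every time is called *low-field*. In regime II a time is low-field if $|\varepsilon|\le G/4$, and *high-field* otherwise.

For a $2\times2$ matrix $a$ on the end sites, let $Q(a)=\sum_{\beta\beta's}a_{\beta\beta'}d^\dagger_{\beta s}d_{\beta's}$. We take $\sigma_z=|R\rangle\langle R|-|L\rangle\langle L|$.

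For $\varepsilon\ne0$, let $n_+$ and $n_-$ be the occupations of the upper and lower end. Let $\Pi$ be $P$ times the projector onto $n_+=0$, $n_-=2$. Finally, put

$$r_0=\kappa\omega(1+\mu)+\kappa^4+\kappa\Gamma\Lambda .$$

**Lemma 2.** At low field there is a real symmetric matrix

$$k=\tfrac12\varepsilon\sigma_z+\delta\,w(u,\varepsilon),\qquad |w_{LR}(u,0)|\ge c,$$

where $w$, $\partial_uw$ and their $\varepsilon$-derivatives are bounded, with the following property. Let $a(u,t)$ be Hermitian and bounded, and let $a_0$ be a constant. Then $A=[a_0+Q(a)]P$ has a dressed version $\hat A=A+O(\kappa)$ with

$$\Big|\frac{d\langle\hat A\rangle}{dt}-R_t(A)\Big|\le C\big(\|\partial_ta+i[k,a]\|+\mu\omega\|\partial_ua\|+r_0\big).\tag{9}$$

In regime II, $w$ and $a$ are independent of $u$. At high field there is an operator $\hat\Pi=\Pi+O(\kappa)$ with $|d\langle\hat\Pi\rangle/dt-R_t(\Pi)|\le Cr_0$.

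*Proof.* For projectors with $\|p'-p\|<1$, the unitary

$$S=[1+(p'-p)(2p-1)]\,[1-(p'-p)^2]^{-1/2}\tag{10}$$

satisfies $SpS^\dagger=p'$. When $p'$ is a perturbed spectral projector, $S$ generates the Schrieffer–Wolff expansion [13,14]. In all cases below, Lemma 1(i) gives $R_t(\hat A-A)=O(\kappa\Gamma\Lambda)$, so only the molecular motion has to be examined.

*Regime I.* At $\kappa=0$ the end levels $\pm\varepsilon/2$ are separated from the bridge levels by at least $\Delta-|\varepsilon|$. Let $p$ project onto the end orbitals, and let $p'$ be the spectral projector of $h$ that continues it. The resolvent expansion shows that $S-1$, $\partial_uS$ and $\partial_\varepsilon S$ are $O(\kappa)$. Moreover $S^\dagger hS=k\oplus k'$.

The block $k$ is analytic in $\kappa$. It is also even in $\kappa$, because reversing $\kappa$ only changes the sign of the end orbitals. It therefore has the stated form. At second order, $w_{LR}(u,0)$ is $\tau_L\tau_R$ times the corner element of the inverse bridge matrix, up to sign. Thus

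$$|w_{LR}(u,0)|=\tau_L\tau_R\,\frac{t_3t_5\cdots t_{N-3}}{t_2t_4\cdots t_{N-2}}+O(\delta)\ge c .$$

Let $\hat A$ be $a_0$ plus the second quantization of $\hat a=S(a\oplus0)S^\dagger$. Then

$$\partial_t\hat a+i[h,\hat a]=S\big\{(\partial_ta+i[k,a])\oplus0\big\}S^\dagger+O(\kappa\omega).$$

Nuclear motion adds $\sum_j{\rm Re}\langle v_j\Psi,\partial_{u_j}\hat A\,\Psi\rangle$, where $v_j$ is the velocity of site $j$. This holds for classical and quantum nuclei alike. The sum is $O[\mu\omega(\|\partial_ua\|+\kappa)]$, which proves Eq. (9).

*Regime II.* Write $H_S=H_B+\frac\varepsilon2(n_R-n_L)+\kappa W$. Kato's generator $M=i[\dot P,P]$ is $O(\omega)$, commutes with the $d_r$, and satisfies $\dot P+i[M,P]=0$.

At low field, the range of $P$ is spectrally separated by at least $G/2$ when $\kappa=0$. Apply Eq. (10) with $p=P$ and with $p'$ the corresponding spectral projector of $H_S-M$. The perturbation $\kappa W-M$ is bounded and $O(\kappa)$, so $S-1=O(\kappa)$ and $\dot S=O(\kappa\omega)$.

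Consider the $P$ block of $S^\dagger(H_S-M)S$:

- Terms odd in $W$ vanish, because $W$ changes the electron number of the bridge by one.
- Terms containing $M$ are $O(\kappa\omega)$, because $PMP=0$.
- The second-order term in $W$ is quadratic in the $d_r$, because its denominators $H_B-E_B\pm\varepsilon_r$ depend only on the orbital exchanged. It is spin independent, because the bridge ground state is nondegenerate.

The block is therefore a constant plus $Q(k)+O(\kappa^4+\kappa\omega)$, with $w_{LR}(0)=-\mathcal G$.

Set $\hat A=SAS^\dagger$. Since $[M,S]=O(\kappa\omega)$, we have

$$\partial_t\hat A+i[M,\hat A]=SQ(\partial_ta)PS^\dagger+O(\kappa\omega).$$

Adding $i[H_S-M,\hat A]$ gives Eq. (9).

At high field, $\Pi$ projects onto the ground state of the $\kappa=0$ molecule, which has a gap of at least $G/8$. It also satisfies $\dot\Pi+i[M,\Pi]=0$. The same construction with $p=\Pi$ gives the last statement. ∎

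#### 5. Final equations

Around each simple zero of the field we remove a *window* of half-width $\omega^{-1/2}$. The intervals between windows are called *arcs*. Triple zeros lie inside arcs. All arcs have $t\ge\omega^{-1/2}\ge1/\kappa$, so Eq. (8) applies on them.

At low field, write the traceless part of $k$ as $\gamma(\cos\varphi\,\sigma_z+\sin\varphi\,\sigma_x)$, and let $D=|\varepsilon|+\delta$. Then $cD\le\gamma\le CD$. Indeed, the diagonal entry gives the lower bound when $|\varepsilon|\ge C\delta$, and the off-diagonal entry gives it otherwise. Differentiation yields

$$|\partial_\varepsilon^j\varphi|\le\frac{C\delta}{D^{j+1}}\quad(j=1,2),\qquad |\partial_u\partial_\varepsilon^j\varphi|\le\frac{C\delta}{D^{j+1}}\quad(j=0,1).$$

We follow the upper adiabatic orbital with its first superadiabatic correction [15]:

$$a=\tfrac12(1+\cos\varphi\,\sigma_z+\sin\varphi\,\sigma_x)+b\,\sigma_y,\qquad b=-\frac{\dot\varepsilon\,\partial_\varepsilon\varphi}{4\gamma}.\tag{11}$$

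Because $i[k,\sigma_y]=2\gamma(\cos\varphi\,\sigma_x-\sin\varphi\,\sigma_z)$, this choice gives

$$\partial_ta+i[k,a]=(\partial_tb)\,\sigma_y,\qquad |\partial_tb|\le C\delta\Big(\frac{|\ddot\varepsilon|}{D^3}+\frac{\dot\varepsilon^2}{D^4}\Big).$$

Both $\|\partial_ua\|$ and the distance of $a$ from the projector onto the upper end site are $O(\lambda)$, where

$$\lambda=\frac{\delta}{D}+\frac{\delta|\dot\varepsilon|}{D^3}.$$

Let $x$ be the distance of the phase $\omega t$ from the nearest zero. Near a simple zero, $|\varepsilon|\asymp x$ and $x\ge\sqrt\omega$ on an arc. Near a triple zero, $|\varepsilon|\asymp x^3$, $|\dot\varepsilon|\le C\omega x^2$ and $|\ddot\varepsilon|\le C\omega^2x$. Hence, over the low-field part of an arc,

$$\int|\partial_tb|\,dt\le C\omega\delta\left[\int_{\sqrt\omega}^\infty\frac{dx}{x^4}+\int_0^\infty\Big(\frac{x}{(x^3+\delta)^3}+\frac{x^4}{(x^3+\delta)^4}\Big)dx\right]\le C\Big(\frac\delta{\sqrt\omega}+\frac\omega{\delta^{4/3}}\Big).\tag{12}$$

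The same local forms give, over a whole arc,

$$\omega\!\int\!\lambda\,dt\le C\Big(\delta^{1/3}+\frac\omega\delta\Big)\le C\delta^{1/3},\qquad \omega\!\int\! f(|\varepsilon|/2)\,dt\le C\theta^{1/3}.\tag{13}$$

They also show that $a$ is bounded on arcs, and that $\lambda\le C\delta/\sqrt\omega$ at the ends of an arc and at $|\varepsilon|=G/4$.

Let $X$ and $Y$ be the expectations of the dressed versions of $Q(a)P$ and $[2-Q(1-a)]P$. They count electrons in the upper orbital and holes in the lower one:

$$X=\langle n_+P\rangle+O(\lambda+\kappa),\qquad Y=\langle(2-n_-)P\rangle+O(\lambda+\kappa).\tag{14}$$

**Lemma 3.** (i) On a low-field interval of an arc, even one that contains a triple zero,

$$\dot X=-\Gamma_tX+r_X,\qquad \dot Y=-\Gamma_tY+r_Y,\qquad \int(|r_X|+|r_Y|)\,dt\le C\mathcal E.\tag{15}$$

On such an interval $\langle P\rangle$ changes by $O(\mathcal E)$.

(ii) Across a window, $\langle n_LP\rangle$, $\langle n_RP\rangle$ and $\langle P\rangle$ change by $O(\mathcal E)$.

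(iii) During a high-field interval, $\langle\Pi\rangle$ decreases by at most $C\mathcal E$.

*Proof.* By Eq. (3), $\Lambda\kappa\le\Lambda\delta^{1/3}\le\Lambda\theta^{2/3}\le C\theta^{1/3}$ and $\delta^2/\omega\le\delta/\sqrt\omega$. Therefore $r_0T\le C\mathcal E$.

(i) Lemma 1(i) allows us to replace $R_t(Q(a)P)$ by $R_t(n_+P)$ at a cost $O(\Gamma\Lambda\lambda)$. Equations (8), (9) and (14) then give

$$|r_X|\le C\big[\,|\partial_tb|+(\mu\omega+\Gamma\Lambda)\lambda+\Gamma f(|\varepsilon|/2)+\Gamma\zeta+r_0\big].$$

By Eqs. (12) and (13), this integrates to $O(\mathcal E)$. The same bound holds for $r_Y$. For $P$, use Eq. (9) with $a=0$ and note that $R_t(P)=0$.

(ii) Use Eq. (9) with $a$ a fixed site projector, or with $a=0$. Then $\|[k,a]\|\le C\delta$. The change is at most $C(\delta+\Gamma\Lambda+r_0)\omega^{-1/2}+C\kappa$. This is $O(\mathcal E)$, because $\Gamma\omega^{-1/2}\le g\kappa$.

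(iii) The operator $\nabla_r\Pi$ is minus a projector for an upper orbital and plus a projector for a lower one. Equation (8) therefore gives $R_t(\Pi)\ge-4\Gamma f(|\varepsilon|/2)-C\Gamma\zeta$. Now apply Lemma 2 and Eq. (13). ∎

Integrating Eq. (15) from a time $t_1$ gives

$$X(t)=X(t_1)\,e^{-\int_{t_1}^t\Gamma_{t'}dt'}+\tilde X(t),\qquad \sup|\tilde X|+\int\Gamma_t|\tilde X|\,dt\le C\mathcal E,\tag{16}$$

and likewise for $Y$. In particular, $X$ and $Y$ are $O(\mathcal E)$ at the end of any low-field interval of duration at least $cT$, whatever their initial values.

### C. Dynamical observables

The number of electrons entering lead $\beta$ per unit time is exactly $j_\beta=-R_t(n_\beta)$. Let $j_+$ and $j_-$ refer to the leads at the upper and lower end. By Eqs. (8) and (13), on each arc

$$j_+=\Gamma_t\langle n_+\rangle,\qquad j_-=-\Gamma_t\langle2-n_-\rangle,\tag{17}$$

up to terms whose absolute values integrate to $O(\mathcal E)$. By Lemma 1(i), $|j_\beta|$ integrates to $O(\mathcal E)$ over a window.

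For a given cycle, we define the number of electrons deposited in each lead and the efficiency by

$$q_\beta=\int\max(j_\beta,0)\,dt,\qquad \eta=\frac{q_R-q_L}{q_R+q_L}.\tag{18}$$

When the leads only absorb, this is the efficiency of Ref. [2], up to sign.

## III. RESULTS AND DISCUSSION

### A. Currents through simple crossings

Consider first a field with only simple zeros. An example is the in-phase field $2\cos\omega t+\cos2\omega t$ used by FSB, with the time origin shifted to a zero.

**Proposition.** In regime I, if all zeros are simple, then in every cycle after the first

$$q_R-q_L=O(\mathcal E),\qquad q_R+q_L\ge4-C\mathcal E.$$

*Proof.* Each arc lasts at least $cT$, so it ends with $X,Y=O(\mathcal E)$. By Lemma 3(ii), the next window preserves the site occupations, while the upper and lower ends exchange roles. The following arc therefore starts with $X,Y=2+O(\mathcal E)$.

By Eqs. (14), (16) and (17), that arc deposits $2+O(\mathcal E)$ electrons in the lead at the upper end and $O(\mathcal E)$ in the other. The upper end alternates between left and right, and a cycle contains an even number of arcs. ∎

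In this junction and limit, unequal positive and negative peak fields therefore do not rectify. Each lead takes back the charge that it supplied during the previous lobe of the field.

### B. Currents through a flat crossing

#### 1. Complete control

Now take

$$\varepsilon(t)=V\big(\sin\omega t+\tfrac12\sin2\omega t\big)=V\sin\omega t\,(1+\cos\omega t).\tag{19}$$

This field has zero mean, a simple zero at $t=0$ and a triple zero at $t=T/2$. Up to scale and time translation, it is the only $\omega+2\omega$ field with a triple zero. Indeed, placing that zero at the origin removes both cosine terms and fixes the ratio of the sine terms.

**Theorem.** Assume Eq. (3) and the field (19). For $m\ge1$, consider the cycle $mT\le t\le(m+1)T$ and let

$$j_*(t)=2\Gamma_t\exp\Big(-\int_{mT}^t\Gamma_{t'}dt'\Big).$$

Then

$$\int_{mT}^{(m+1)T}\big(|j_R-j_*|+|j_L+j_*|\big)\,dt\le C\mathcal E_m,\qquad \mathcal E_m=\begin{cases}\mathcal E&\text{in regime I,}\\ mg\,\mathcal E&\text{in regime II.}\end{cases}\tag{20}$$

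Consequently, two electrons leave the left lead and two enter the right lead per cycle, up to $O(\mathcal E_m)$, and

$$q_R=2+O(\mathcal E_m),\qquad q_L=O(\mathcal E_m),\qquad \eta=1-O(\mathcal E_m).\tag{21}$$

*Proof in regime I.* Each cycle contains a single arc. At the end of the arc in cycle $m-1$, Eq. (16) gives $X,Y=O(\mathcal E)$. At that time $\varepsilon<0$, so the left end is the upper one. Hence

$$\langle n_L\rangle=O(\mathcal E),\qquad \langle n_R\rangle=2-O(\mathcal E).$$

These occupations survive the window at $mT$, after which the right end is the upper one. The new arc thus starts with $X,Y=2+O(\mathcal E)$.

Equations (13), (14), (16) and (17) now give $j_+=j_*$ and $j_-=-j_*$ on the whole arc, with integrated error $O(\mathcal E)$. Shifting the start of the exponential to $mT$ costs only $O(\Gamma\omega^{-1/2})$.

During the first half cycle, $j_+=j_R$ and $j_-=j_L$. During the second half the labels are exchanged, but there $j_*$ integrates to $O(e^{-cg})$. The windows contribute $O(\mathcal E)$. This proves Eq. (20).

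*Proof in regime II.* Let $\ell=1-\langle P\rangle$ and $Z=\langle P-\Pi\rangle$. Then

$$\ell+Z=1-\langle\Pi\rangle,\qquad Z\le\langle(n_++2-n_-)P\rangle\le4Z.\tag{22}$$

An arc consists of at most three low-field intervals, each lasting at least $cT$, separated by high-field intervals. By Eqs. (14), (16) and (22), $Z=O(\mathcal E)$ at the end of every low-field interval.

By Lemma 3, $\ell$ grows by $O(\mathcal E)$ in each window and each low-field interval. In a high-field interval, $\ell+Z$ grows by at most $C\mathcal E$ from a starting value of $\ell+O(\mathcal E)$. Since $\ell(0)=0$, it follows that $\ell\le Cm\mathcal E$ up to the end of cycle $m$. It also follows that $Z\le Cm\mathcal E$ throughout the high-field intervals of that cycle.

The argument of regime I now applies to the first low-field interval of cycle $m$, with initial values $X,Y=2+O(m\mathcal E)$. Removing $P$ from Eq. (14) adds $O(\Gamma\ell)$ to the currents, which integrates to $O(mg\mathcal E)$.

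In the later low-field intervals, $X$ and $Y$ start at $O(m\mathcal E)$ by Eq. (22), and they remain so by Eq. (16). In the high-field intervals, $\langle n_++2-n_-\rangle\le4(\ell+Z)=O(m\mathcal E)$. By Eq. (17), the currents after the first low-field interval therefore integrate in absolute value to $O(mg\mathcal E)$. The integral of $j_*$ over those times is $O(e^{-cg})$. This proves Eq. (20).

In both regimes, Eq. (21) follows because $j_*\ge0$ and $j_*$ integrates to $2-O(e^{-cg})$. ∎

All the errors can be made small together. Choose

$$\kappa=\omega^{1/3},\qquad \theta=\omega^{1/4},\qquad g=c^{-1}\ln(1/\omega),$$

with $c$ the constant in Eq. (4). These values satisfy Eq. (3) for small $\omega$. If $\mu\le C\omega^{-5/36}$, then

$$\mathcal E\le C\,\omega^{1/12}\ln(1/\omega)\longrightarrow0.\tag{23}$$

The efficiency then tends to 100%, and the magnitude of the dc current approaches

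$$I=\frac{2|e|}{T}=\frac{|e|\omega}{\pi}.$$

This value does not depend on the vibronic coupling, the contact resistance or the temperature. Reversing the sign of the field reverses the current.

The velocity condition in regime I follows from the dynamics when the vibrational frequency scale $\Omega$ is at most of order $\omega$, as it is in Ref. [2]. The electronic forces on the nuclei are bounded. At fixed spring constant, the lattice energy therefore obeys $d\sqrt{E_{\rm lat}}/dt\le C\Omega$.

For an undamped lattice with bounded initial energy, this gives $\mu\le C(1+m)$, so Eq. (23) holds for $m\le\omega^{-5/36}$ cycles. If a friction of order $\Omega$ is added to the Ehrenfest equations, the lattice is a damped harmonic chain driven by bounded forces. Then $\mu\le C$ at all times, and the quantized current persists indefinitely.

In regime II the error is $O(m\,\omega^{1/12}\ln^2\omega)$, so the number of quantized cycles also grows without bound as $\omega\to0$.

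The reason for the robustness differs in the two regimes. In regime I, vibrations can change the tunnel coupling by a factor of order one, but the mechanism needs only the wide range $\omega^{3/4}\ll\delta\ll\omega^{1/2}$. In regime II, the end groups discharge before their splitting reaches the first vibrational quantum. The molecule then meets the large Stark shifts in its ground state. In neither regime must phase coherence last from one crossing to the next.

#### 2. Possible satellite contributions

Each term of Eq. (4) bounds one loss channel.

| Term | Loss channel |
|---|---|
| $e^{-cg}$ | Incomplete discharge of the end groups |
| $\delta/\sqrt\omega$ | Return tunneling at the fast crossing |
| $\omega/\delta^{4/3}$ | Failure to follow the flat crossing |
| $g\theta^{1/3}$ | Exchange with the leads near the crossings |
| $g\kappa/\theta$ | Lead memory |
| $\mu\delta^{1/3}$ | Transitions driven by nuclear motion |

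The exponent in Eq. (23) is not optimized, and we have not evaluated the constants. The theorem therefore does not certify a particular efficiency at the numerical parameters of Ref. [2]. The lower bound on $\theta$ in Eq. (3) comes from our estimate of the lead memory, so zero temperature is not covered.

The following two-level estimate is not a proof, but it indicates the scales involved. Restore units, let $\delta_0$ be the actual tunnel matrix element, and neglect the leads and vibrations during the crossings. The Landau–Zener formula and the Dykhne formula for a cubic crossing [16] give the diabatic probabilities

$$p_{\rm fast}\approx e^{-\pi\delta_0^2/\hbar\omega V},\qquad p_{\rm slow}\lesssim4\exp\!\Big[-1.82\,\frac{\delta_0}{\hbar\omega}\Big(\frac{4\delta_0}{V}\Big)^{1/3}\Big].$$

In this approximation $q_R\approx2p_{\rm fast}$ and $q_L\approx2p_{\rm slow}$. For $V=0.5$ eV, $\hbar\omega=4$ meV and $\delta_0=28$ meV, the formulas give $p_{\rm fast}\approx0.3$ and $p_{\rm slow}\lesssim0.002$. This suggests that the efficiency becomes high at terahertz frequencies, well before the charge is fully quantized.

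## IV. CONCLUSIONS

We have proved that a Stark mechanism can rectify an $\omega+2\omega$ field with an efficiency that tends to one, while transferring two electrons per cycle. This strengthens the numerical efficiency of about 90% in Ref. [2] to an asymptotically exact statement. It also removes the two main approximations of that work: the leads here supply electrons as well as absorb them, and the lattice may be fully quantum mechanical. For a slow, damped lattice the current is sustained indefinitely.

The result requires weakly bound end groups whose levels lie at the Fermi energy and carry no Coulomb repulsion. It also requires the waveform (19) and a photon energy that is small compared with the Stark shift. Natural next steps are sharp error exponents, interacting end groups, and continuous operation with a fast quantum lattice.

## References

[1] J. Lehmann, S. Kohler, P. Hänggi and A. Nitzan, J. Chem. Phys. **118**, 3283 (2003).

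[2] I. Franco, M. Shapiro and P. Brumer, J. Chem. Phys. **128**, 244906 (2008), arXiv:0805.3187; Phys. Rev. Lett. **99**, 126802 (2007).

[3] L. Chen, Y. Zhang, G. Chen and I. Franco, Nat. Commun. **9**, 2070 (2018).

[4] A. J. Garzón-Ramírez and I. Franco, Phys. Rev. B **98**, 121305 (2018); J. Chem. Phys. **153**, 044704 (2020); arXiv:2307.09430.

[5] J. Peñuela-Parra and J. J. Mendoza-Arenas, arXiv:2610.20765.

[6] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983); P. W. Brouwer, Phys. Rev. B **58**, R10135 (1998).

[7] B. Kaestner *et al.*, Phys. Rev. B **77**, 153301 (2008); B. Kaestner and V. Kashcheyevs, Rep. Prog. Phys. **78**, 103901 (2015).

[8] B. Roche *et al.*, Nat. Commun. **4**, 1581 (2013); R.-P. Riwar *et al.*, arXiv:1602.03029.

[9] L. Morales-Molina, S. Flach and J. B. Gong, EPL **83**, 40005 (2008).

[10] W. P. Su, J. R. Schrieffer and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

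[11] H. Araki and W. Wyss, Helv. Phys. Acta **37**, 136 (1964).

[12] E. B. Davies and H. Spohn, J. Stat. Phys. **19**, 511 (1978); F. Nathan and M. S. Rudner, Phys. Rev. B **102**, 115109 (2020).

[13] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); *Perturbation Theory for Linear Operators* (Springer, 1966).

[14] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[15] M. V. Berry, Proc. R. Soc. Lond. A **429**, 61 (1990).

[16] N. V. Vitanov and K.-A. Suominen, Phys. Rev. A **59**, 4580 (1999).
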